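\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[margin=1.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\vol}{\mathrm{vol}}

\title{K-stability of Fano varieties along subvarieties of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{We work over $\mathbb{C}$. Subvarieties are closed and irreducible, and Fano varieties have klt singularities.}

\begin{document}

\begin{abstract}
We show that an $n$-dimensional Fano variety that is not K-stable is destabilized along a subvariety $Z$ of anticanonical degree at most $(n+1)^{\dim Z}$. This bound is sharp.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{section:intro}

Let $X$ be a Fano variety of dimension $n$. By \cite{Fujita2019,Li}, its K-stability is governed by the numbers
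$$
\beta(\mathbf{F})=A_X(\mathbf{F})-S_X(\mathbf{F}),
$$
where $\mathbf{F}$ runs through the prime divisors over $X$.
To prove that a given $X$ is K-stable, one usually supposes that $\beta(\mathbf{F})\leqslant 0$ and makes local estimates along the center $Z$ of $\mathbf{F}$, following \cite{AbbanZhuang}.
This is the strategy of much of \cite{Book}, and of Cheltsov's theorem on Fano 3-folds of Picard rank $3$ and degree $22$ \cite{Cheltsov}.
It raises a general question:
\begin{center}
which subvarieties $Z\subset X$ does one have to consider?
\end{center}

Nothing can be said about all destabilizing centers. If $X$ is smooth and $E\subset X$ is a smooth divisor with $\beta(E)<0$, then small perturbations of $\mathrm{ord}_E$ show that every subvariety of $E$ is such a center.
On the other hand, the degree of $X$ itself is restricted by K-stability.

\begin{lemma}[{\cite{Fujita2018,Liu}}]
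\label{lemma:Fujita}
If $X$ is K-semistable, then $(-K_X)^n\leqslant(n+1)^n$.
\end{lemma}

Our main result says that when K-stability fails, the same inequality holds on a destabilizing center.

\begin{theorem}
\label{theorem:main}
Suppose that $X$ is not K-stable. Then there is a prime divisor $\mathbf{F}$ over $X$ such that $\beta(\mathbf{F})\leqslant 0$, its center $Z$ is normal and rationally connected, and
\begin{equation}
\label{equation:main}\tag{$\bigstar$}
(-K_X)^b\cdot Z\leqslant(n+1)^b,\qquad\text{where } b=\dim Z.
\end{equation}
If $X$ is not K-semistable, then $\mathbf{F}$ can be chosen so that, in addition, $\beta(\mathbf{F})<0$, the center $Z$ is $\mathrm{Aut}(X)$-invariant, and \eqref{equation:main} is strict unless $Z$ is a point.
\end{theorem}

The bound does not depend on the volume of $X$, on its singularities, or on how unstable it is.
Linear subspaces of $\mathbb{P}^n$ attain it, and it is also optimal for K-unstable varieties (Remark~\ref{remark:sharp}).
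In the K-unstable case $Z$ is canonical. It is the center of the valuation that gives the optimal degeneration of $X$ in the sense of \cite{HanLi,BLXZ}. For smooth $X$, this is the degeneration selected by the K\"ahler--Ricci flow \cite{ChenSunWang,DervanSzekelyhidi}.

In dimension three, we get the following.

\begin{corollary}
\label{corollary:3-folds}
Suppose that $n=3$, the divisor $K_X$ is Cartier, and $X$ is not K-semistable. Then $\beta(\mathbf{F})<0$ for some $\mathbf{F}$ whose center $Z$ is $\mathrm{Aut}(X)$-invariant and is one of the following:
\begin{itemize}
\item a point,
\item a smooth rational curve with $-K_X\cdot Z\leqslant 3$,
\item a normal rational surface with $(-K_X)^2\cdot Z\leqslant 15$.
\end{itemize}
If $X$ is defined over a subfield $\Bbbk\subset\mathbb{C}$, then so is $Z$. If, moreover, $X$ has no $\Bbbk$-points, then $Z$ is a surface or a curve with $-K_X\cdot Z=2$.
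\end{corollary}

In any dimension, we get an equivariant criterion.

\begin{corollary}
\label{corollary:equivariant}
Let $G$ be a reductive subgroup of $\mathrm{Aut}(X)$. Suppose that every $G$-invariant normal rationally connected subvariety $Z\subsetneq X$ that satisfies \eqref{equation:main} is a divisor with $\beta(Z)>0$. Then $X$ is K-polystable.
\end{corollary}

Our argument also applies to the stability threshold $\delta(L)$ of an arbitrary polarization.

\begin{theorem}
\label{theorem:delta}
Let $X$ be a klt projective variety of dimension $n$, let $L$ be an ample $\mathbb{Q}$-divisor on it, and let $v$ be a quasi-monomial valuation that computes $\delta(L)$. Let $Z$ be the center of $v$, and set $b=\dim Z$. Then
$$
\delta(L)^b\,\big(L^b\cdot Z\big)\leqslant(n+1)^b.
$$
\end{theorem}

A valuation computing $\delta(L)$ always exists, and every such valuation is quasi-monomial \cite{BlumJonsson,Xu}. The same method bounds the base of any rational fibration.

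\begin{proposition}
\label{proposition:base}
Let $X$ and $L$ be as in Theorem~\ref{theorem:delta}. Let $\pi\colon Y\to X$ be a resolution, let $f\colon Y\to Z$ be a surjective morphism to a projective variety of dimension $b$ with $0<b<n$, and let $M$ be an ample $\mathbb{Q}$-divisor on $Z$. If $\pi^*L-f^*M$ is $\mathbb{Q}$-linearly equivalent to an effective $\mathbb{Q}$-divisor, then $\delta(L)^bM^b\leqslant(n+1)^b$.
\end{proposition}

For $b=1$, this follows from the inequality $\delta(L)\leqslant(n+1)\alpha(L)$ of \cite{FujitaOdaka,BlumJonsson}. The case $b=n$ is the extension of Lemma~\ref{lemma:Fujita} given in \cite{BlumJonsson}.

The closest earlier result on centers is due to Zhuang \cite{Zhuang}. He proved that a K-unstable Fano variety has a unique minimal center of a valuation computing $\delta$.
For 3-folds, Nadel vanishing is used in \cite{Book} to bound the degree of a curve in a one-dimensional non-klt locus.
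We know of no earlier degree bound that is valid in all dimensions.
Note that our results restrict the centers but do not exclude the remaining ones. In particular, they do not by themselves remove the generality assumption in \cite{Cheltsov}.

The proof has two steps. First, we perturb a minimizing valuation in the directions tangent to its center. This bounds from above the barycenter of a suitable Okounkov body. It is a form of the known principle that a minimizer has a semistable associated graded ring, in a twisted or weighted sense \cite{BlumLiuZhou,HanLi}.
Second, the Okounkov body of $Z$ lies in this body, and the Brunn--Minkowski inequality then bounds the same barycenter from below. This is done in Appendix~\ref{section:convex}. It extends the comparison with a simplex used by Berman and Berndtsson \cite{BermanBerndtsson} in the toric case of Lemma~\ref{lemma:Fujita}.

\section{The proof}
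\label{section:proof}

Let $X$ be a klt projective variety of dimension $n$, and let $L$ be an ample $\mathbb{Q}$-divisor on $X$.
Fix a positive integer $q$ such that $qL$ is Cartier. Below, $m$ always denotes a positive multiple of $q$.
Set $R_m=H^0(X,mL)$ and $N_m=\dim R_m$.

Let $w$ be a valuation on $X$ with $A_X(w)<\infty$, and let $\lambda_1,\ldots,\lambda_{N_m}$ be the jumping numbers of the filtration of $R_m$ by the subspaces $\{w\geqslant\lambda\}$.
As $m\to\infty$, the uniform probability measures on the points $\lambda_i/m$ converge weakly to a measure $\mu_w$, and all these measures are supported in one bounded interval \cite{BoucksomChen,BlumJonsson}. One has
$$
S(w)=\int\lambda\,d\mu_w,\qquad \delta(L)=\inf_w\frac{A_X(w)}{S(w)},
$$
where $w$ runs through the nontrivial valuations with $A_X(w)<\infty$.
If $s_1,\ldots,s_{N_m}$ is any basis of $R_m$, then the number of indices $i$ with $w(s_i)\geqslant\lambda$ is at most $\dim\{w\geqslant\lambda\}$. So, for every nondecreasing function $\varphi$, we have
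\begin{equation}
\label{equation:basis}
\sum_{i=1}^{N_m}\varphi\Big(\frac{\lambda_i}{m}\Big)\geqslant\sum_{i=1}^{N_m}\varphi\Big(\frac{w(s_i)}{m}\Big).
\end{equation}

Now, fix a nontrivial quasi-monomial valuation $v$ on $X$. Let $Z$ be its center, and suppose that $b=\dim Z\geqslant 1$. Note that $b<n$. Define $d>0$ by
$$
d^b=L^b\cdot Z.
$$
By \cite{JonssonMustata}, there are a resolution $\pi\colon Y\to X$, a simple normal crossing divisor $E$ on $Y$ that contains the exceptional locus, components $E_1,\ldots,E_c$ of $E$, and a component $W$ of $E_1\cap\cdots\cap E_c$ such that $v$ is monomial at the generic point of $W$, with positive weights $\xi_1,\ldots,\xi_c$. Then $\pi(W)=Z$ and $A_X(v)=\sum\xi_iA_X(E_i)$.

Take a general point $P\in W$. Then $Z$ is smooth at $\pi(P)$, the morphism $W\to Z$ is smooth at $P$, and no other component of $E$ contains $P$.
Choose functions $t_1,\ldots,t_b$ on $X$ near $\pi(P)$ that restrict to local coordinates on $Z$ centered at $\pi(P)$, and let $x_i$ be a local equation of $E_i$.
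These functions extend to a system of local coordinates
$$
t_1,\ldots,t_b,\quad x_1,\ldots,x_c,\quad u_1,\ldots,u_{n-b-c}
$$
on $Y$ at $P$. Write points of $\mathbb{R}^n$ accordingly as $p=(\alpha,\gamma,\kappa)$, and set
$$
a(p)=\alpha_1+\cdots+\alpha_b,\qquad \ell(p)=\xi_1\gamma_1+\cdots+\xi_c\gamma_c.
$$

Trivialize $qL$ near $\pi(P)$. Then every nonzero $s\in R_m$ has an expansion
$\pi^*s=\sum c_p\,t^\alpha x^\gamma u^\kappa$ at $P$.
For $\epsilon\geqslant 0$, set
$$
v_\epsilon(s)=\min\big\{\ell(p)+\epsilon a(p)\ \big\vert\ c_p\ne 0\big\}.
$$
This is the monomial valuation with weights $\xi_i$ on $x_i$ and $\epsilon$ on each $t_j$. Near $P$, the divisor $K_Y-\pi^*K_X$ is supported on $E_1\cup\cdots\cup E_c$. Hence
\begin{equation}
\label{equation:perturbation}
v_0=v,\qquad v_\epsilon(s)\geqslant v(s),\qquad A_X(v_\epsilon)=A_X(v)+b\epsilon.
\end{equation}

Order $\mathbb{Z}_{\geqslant 0}^n$ by comparing first $\ell$, then $a$, and then lexicographically. This is a monomial order.
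Let $\nu(s)$ be the smallest $p$ with $c_p\ne 0$. Then $\nu$ is a valuation with value group $\mathbb{Z}^n$ and one-dimensional leaves, and $v(s)=\ell(\nu(s))$.
Set $\Gamma_m=\nu(R_m\setminus\{0\})$. Let $\Gamma$ be the semigroup of all pairs $(m,p)$ with $p\in\Gamma_m$. It generates the group $q\mathbb{Z}\times\mathbb{Z}^n$, because $L$ is ample.
Let $\Delta$ be the closure of the set of all points $p/m$ with $(m,p)\in\Gamma$.
We use the following facts about Okounkov bodies \cite{KavehKhovanskii,Boucksom}:
\begin{enumerate}[(i)]
\item choosing a section $s_p$ with $\nu(s_p)=p$ for each $p\in\Gamma_m$ gives a basis of $R_m$;
\item $\Delta$ is a convex body in $\mathbb{R}^n_{\geqslant 0}$ of volume $L^n/n!$;
\item if a subsemigroup $\Gamma^\prime\subseteq\Gamma$ generates $q\mathbb{Z}\times\mathbb{Z}^n$, then the measures that give mass $m^{-n}$ to each point of $\frac{1}{m}\Gamma^\prime_m$ converge weakly to the Lebesgue measure on the convex body $\Delta^\prime$ defined by $\Gamma^\prime$.
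\end{enumerate}
Our order refines $\ell$, so a basis as in (i) is compatible with the filtration defined by $v$. Thus, for every continuous function $\varphi$, we get
\begin{equation}
\label{equation:DH}
\int\varphi\,d\mu_v=\frac{1}{\vol(\Delta)}\int\limits_\Delta\varphi(\ell)\,dp.
\end{equation}

\begin{lemma}
\label{lemma:face}
There is a convex body $\Sigma\subset\mathbb{R}^b$ of volume $d^b/b!$ such that $\Sigma\times\{0\}\subset\Delta$.
\end{lemma}

\begin{proof}
Let $\nu_Z$ be the valuation on $Z$ defined by the coordinates $t_1,\ldots,t_b$ and by our order restricted to $\mathbb{Z}^b_{\geqslant 0}\times\{0\}$.
Let $\Sigma$ be the Okounkov body of $L\vert_Z$ with respect to $\nu_Z$. By (ii) applied to $Z$, its volume is $d^b/b!$.

Take $s\in R_m$ with $s\vert_Z\ne 0$. The terms of $\pi^*s$ with $\ell(p)=0$ are those with $\gamma=0$. They form the expansion of $(\pi^*s)\vert_W$, which is the pull-back of $s\vert_Z$. So they involve only $t_1,\ldots,t_b$, and
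$$
\nu(s)=\big(\nu_Z(s\vert_Z),0,0\big).
$$
The restriction $R_m\to H^0(Z,mL\vert_Z)$ is surjective for $m\gg 0$, and the lemma follows.
\end{proof}

The next lemma estimates the first variation of $\mu_v$ along the family $v_\epsilon$.

\begin{lemma}
\label{lemma:variation}
Let $\varphi\colon\mathbb{R}\to\mathbb{R}$ be a smooth nondecreasing function. Then
$$
\liminf_{\epsilon\to 0^+}\frac{1}{\epsilon}\Bigg(\int\varphi\,d\mu_{v_\epsilon}-\int\varphi\,d\mu_v\Bigg)\geqslant\frac{1}{\vol(\Delta)}\int\limits_\Delta a\,\varphi^\prime(\ell)\,dp.
$$
\end{lemma}

\begin{proof}
Choose finitely many nonzero sections $g_j\in R_{m_j}$ such that the pairs $(m_j,\nu(g_j))$ generate the group $q\mathbb{Z}\times\mathbb{Z}^n$.
Let $\Gamma^\prime$ be the semigroup that they generate. Then $\Delta^\prime$ is the convex hull of the points $\nu(g_j)/m_j$.

We claim that, for all sufficiently small $\epsilon>0$, the equality
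\begin{equation}
\label{equation:linear}
v_\epsilon(s)=\ell\big(\nu(s)\big)+\epsilon a\big(\nu(s)\big)
\end{equation}
holds for every $s=g_j$. Indeed, let $p$ be an exponent that occurs in $g_j$.
If $\ell(p)=\ell(\nu(g_j))$, then $a(p)\geqslant a(\nu(g_j))$ by the choice of the order.
Otherwise, $\ell(p)-\ell(\nu(g_j))$ is bounded below by a positive constant, since all $\xi_i$ are positive and so $\ell(\mathbb{Z}^n_{\geqslant 0})$ has no accumulation points.
This proves the claim. Both sides of \eqref{equation:linear} are additive on products, so it holds for all monomials in the sections $g_j$, with the same range of $\epsilon$.

Fix such an $\epsilon$. Choose a basis of $R_m$ as in (i), taking $s_p$ to be a monomial in the sections $g_j$ whenever $p\in\Gamma^\prime_m$.
Then $v_\epsilon(s_p)=\ell(p)+\epsilon a(p)$ for $p\in\Gamma^\prime_m$, and $v_\epsilon(s_p)\geqslant\ell(p)$ for all other $p$ by \eqref{equation:perturbation}.
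Apply \eqref{equation:basis} to $w=v_\epsilon$ and this basis, divide by $N_m$, and let $m\to\infty$. By (iii) and \eqref{equation:DH}, we obtain
$$
\int\varphi\,d\mu_{v_\epsilon}\geqslant\int\varphi\,d\mu_v+\frac{1}{\vol(\Delta)}\int\limits_{\Delta^\prime}\big(\varphi(\ell+\epsilon a)-\varphi(\ell)\big)\,dp.
$$
Therefore, the lower limit in the lemma is at least $\frac{1}{\vol(\Delta)}\int_{\Delta^\prime}a\,\varphi^\prime(\ell)\,dp$.
Adding more sections $g_j$, we can make the volume of $\Delta\setminus\Delta^\prime$ as small as we wish.
\end{proof}

By Lemma~\ref{lemma:face}, we may apply Lemma~\ref{lemma:convex} to $\Delta$. This gives
\begin{equation}
\label{equation:mean}\tag{$\heartsuit$}
\int\limits_\Delta a\,dp\geqslant\frac{bd}{n+1}\vol(\Delta)
\end{equation}
and
\begin{equation}
\label{equation:weighted-mean}\tag{$\diamondsuit$}
\int\limits_\Delta a\,e^{-\ell}\,dp>\frac{bd}{n+1}\int\limits_\Delta e^{-\ell}\,dp.
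\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem:delta}]
We may assume that $b\geqslant 1$. We have $A_X(v_\epsilon)\geqslant\delta(L)S(v_\epsilon)$, with equality for $\epsilon=0$. So \eqref{equation:perturbation} gives
$$
b\epsilon\geqslant\delta(L)\big(S(v_\epsilon)-S(v)\big).
$$
Using Lemma~\ref{lemma:variation} with $\varphi(\lambda)=\lambda$, and then \eqref{equation:mean}, we get $b\geqslant\delta(L)\frac{bd}{n+1}$. Hence $\delta(L)d\leqslant n+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:base}]
Write $\pi^*L\sim_{\mathbb{Q}}f^*M+D$ with $D$ effective, and take $q$ sufficiently divisible.
Let $P$ be a general point of $Y$. Repeat the construction of $\nu$ and $\Delta$ with $c=0$ and $\ell=0$, taking for $t_1,\ldots,t_b$ the pull-backs of local coordinates on $Z$ at $f(P)$.
Pull-back followed by multiplication by an equation of $mD$ embeds $H^0(Z,mM)$ in $R_m$, and this equation is a unit at $P$.
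So $\Delta$ contains $\Sigma\times\{0\}$, where $\Sigma$ is an Okounkov body of $M$. Thus \eqref{equation:mean} holds with $d^b=M^b$.

Let $w$ be the monomial valuation with weight $1$ on each $t_j$. Then $A_X(w)=b$ and $w(s)=a(\nu(s))$.
As in \eqref{equation:DH}, the number $S(w)$ is the average of $a$ over $\Delta$. Hence $b\geqslant\delta(L)S(w)\geqslant\delta(L)\frac{bd}{n+1}$.
\end{proof}

From now on, $X$ is a Fano variety and $L=-K_X$. If $\delta(L)<1$, then Theorem~\ref{theorem:delta} is weaker than \eqref{equation:main}, so we need another minimizer. Following \cite{HanLi}, set
$$
\Phi(w)=\int e^{-\lambda}\,d\mu_w,\qquad \widetilde{\beta}(w)=A_X(w)+\log\Phi(w).
$$
Let $R$ be the section ring of $qL$, and let $\mathrm{gr}_wR$ be its associated graded ring with respect to $w$.

\begin{lemma}[{\cite[Corollary 4.7 and Theorem 4.9]{HanLi}, \cite[Theorem 1.2]{BLXZ}}]
\label{lemma:soliton}
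Suppose that $X$ is not K-semistable. Then $\widetilde{\beta}$ has a unique minimizer $v$ among the valuations of finite log discrepancy.
This valuation is quasi-monomial, $\widetilde{\beta}(v)<0$, the ring $\mathrm{gr}_vR$ is finitely generated, and $\mathrm{Proj}(\mathrm{gr}_vR)$ is a Fano variety.
\end{lemma}

The geometric properties of $Z$ come from the following standard observation.

\begin{lemma}
\label{lemma:normal}
Let $v$ be a valuation with center $Z$ such that $\mathrm{gr}_vR$ is finitely generated and $X_0=\mathrm{Proj}(\mathrm{gr}_vR)$ is a Fano variety. Then $Z$ is normal and rationally connected.
\end{lemma}

\begin{proof}
The values of $v$ define a second grading on $\mathrm{gr}_vR$. Since $v(s)>0$ exactly when $s\vert_Z=0$, the part of weight zero is a homogeneous coordinate ring of $Z$.
This gives a dominant rational map $X_0\dashrightarrow Z$. The variety $X_0$ is rationally connected \cite{Zhang}, and hence so is $Z$.

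Let $s\in R_m$ be a section with $s\vert_Z\ne 0$. The coordinate ring of the affine chart $\{s\ne 0\}$ of $Z$ is the part of weight zero in the coordinate ring of the corresponding chart of $X_0$.
The part of weight zero in a normal graded domain is normal, so $Z$ is normal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
First, suppose that $X$ is K-semistable. Since it is not K-stable, it has a nontrivial special test configuration with vanishing Futaki invariant \cite{LiXu}.
This test configuration is induced by a multiple of $\mathrm{ord}_{\mathbf{F}}$ for a prime divisor $\mathbf{F}$ over $X$ with $\beta(\mathbf{F})=0$, and its central fiber is $\mathrm{Proj}(\mathrm{gr}_{\mathrm{ord}_{\mathbf{F}}}R)$, see \cite{Fujita2019}.
Then $\delta(L)=1$, and $\mathrm{ord}_{\mathbf{F}}$ computes it. So the assertion follows from Theorem~\ref{theorem:delta} and Lemma~\ref{lemma:normal}.

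Now, suppose that $X$ is not K-semistable. Let $v$ be the valuation from Lemma~\ref{lemma:soliton}, and let $Z$ be its center.
Then $Z$ is $\mathrm{Aut}(X)$-invariant, because $v$ is unique. It is normal and rationally connected by Lemma~\ref{lemma:normal}.

By Jensen's inequality, $A_X(v)-S(v)\leqslant\widetilde{\beta}(v)<0$.
Replace the weights $\xi_1,\ldots,\xi_c$ of $v$ by slightly larger rational numbers. This keeps the center, does not decrease $S$, and changes $A_X$ as little as we wish.
The new valuation is a multiple of $\mathrm{ord}_{\mathbf{F}}$ for a prime divisor $\mathbf{F}$ with center $Z$ and $\beta(\mathbf{F})<0$.

It remains to bound the degree of $Z$ when $b\geqslant 1$. Since $\widetilde{\beta}(v_\epsilon)\geqslant\widetilde{\beta}(v)$, it follows from \eqref{equation:perturbation} that $\Phi(v_\epsilon)\geqslant e^{-b\epsilon}\Phi(v)$. Thus
$$
\Phi(v)-\Phi(v_\epsilon)\leqslant b\epsilon\,\Phi(v).
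$$
Lemma~\ref{lemma:variation} with $\varphi(\lambda)=-e^{-\lambda}$, together with \eqref{equation:DH}, now gives
$$
\int\limits_\Delta a\,e^{-\ell}\,dp\leqslant b\int\limits_\Delta e^{-\ell}\,dp.
$$
Comparing this with \eqref{equation:weighted-mean}, we conclude that $d<n+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:3-folds}]
The list follows from Theorem~\ref{theorem:main}, because the degree of $Z$ is an integer.
Suppose that $X$ is defined over $\Bbbk$. The group $\mathrm{Aut}(\mathbb{C}/\Bbbk)$ acts on the valuations on $X$ and preserves $\widetilde{\beta}$. So it fixes the minimizer, and $Z$ is defined over $\Bbbk$.
If $X$ has no $\Bbbk$-points, then $Z$ is not a point. If $Z$ is a curve, then it is a form of $\mathbb{P}^1$ without $\Bbbk$-points, so every line bundle on it that is defined over $\Bbbk$ has even degree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:equivariant}]
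If the center of $\mathbf{F}$ is a divisor $Z$, then $\beta(\mathbf{F})=\beta(Z)$. Hence $X$ is K-semistable by Theorem~\ref{theorem:main}.
Suppose that it is not K-polystable. By \cite[Theorem 1.1]{Zhuang}, it has a $G$-equivariant normal test configuration that is not a product and has vanishing Futaki invariant. This test configuration is special by \cite[Theorem 7]{LiXu}.
Applying the first paragraph of the proof of Theorem~\ref{theorem:main} to it, we get a $G$-invariant $\mathbf{F}$ with $\beta(\mathbf{F})=0$ whose center is normal, is rationally connected and satisfies \eqref{equation:main}. This contradicts the assumption.
\end{proof}

\begin{remark}
\label{remark:sharp}
The constant in Theorem~\ref{theorem:main} is optimal for K-unstable varieties. Fix $1\leqslant b\leqslant n-2$ and $e\geqslant 2$.
Let $X$ be the weighted projective space with $n-b$ weights equal to $e$ and $b+1$ weights equal to $e+1$, and let $\sigma=(n+1)e+b+1$ be the sum of the weights.
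A coordinate divisor of degree $e$ has $S=\frac{\sigma}{(n+1)e}>1$, so $X$ is not K-semistable.
The only proper subvarieties invariant under $\mathrm{GL}_{n-b}\times\mathrm{GL}_{b+1}$ are the two coordinate subspaces $\mathbb{P}^{n-b-1}$ and $\mathbb{P}^b$. Their anticanonical degrees are $(\frac{\sigma}{e})^{n-b-1}$ and $(\frac{\sigma}{e+1})^b$.
The first subspace violates \eqref{equation:main}. So $Z$ is the second one, and its degree tends to $(n+1)^b$ as $e\to\infty$.
\end{remark}

\begin{remark}
The center of a valuation that computes $\delta(-K_X)$ need not satisfy \eqref{equation:main}.
Let $V=\mathbb{P}(1,1,e)$, let $C\subset V$ be a coordinate curve of degree $1$, and let $X=V\times V$.
By the toric formula in \cite{BlumJonsson}, the divisor $Z=V\times C$ computes $\delta(-K_X)=\frac{3}{e+2}$. But $(-K_X)^3\cdot Z=3(e+2)^3/e^2$ is unbounded.
\end{remark}

\appendix
\setcounter{lemma}{0}
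\renewcommand{\thelemma}{A.\arabic{lemma}}

\section{Barycenters of some convex bodies}
\label{section:convex}

Let $b$ and $k$ be positive integers, and set $n=b+k$. Write points of $\mathbb{R}^b\times\mathbb{R}^k$ as $p=(\alpha,y)$, and set $a=\alpha_1+\cdots+\alpha_b$.
Let $\Delta\subset\mathbb{R}^b_{\geqslant 0}\times\mathbb{R}^k$ be a compact convex set with nonempty interior, and let $\ell$ be a linear function of $y$ that is nonnegative on $\Delta$.

\begin{lemma}
\label{lemma:convex}
Suppose that $\Sigma\times\{0\}\subset\Delta$ for a convex body $\Sigma\subset\mathbb{R}^b$ of volume $d^b/b!$. Then
$$
\int\limits_\Delta a\,dp\geqslant\frac{bd}{n+1}\vol(\Delta).
$$
Moreover, if $\ell\ne 0$, then
$$
\int\limits_\Delta a\,e^{-\ell}\,dp>\frac{bd}{n+1}\int\limits_\Delta e^{-\ell}\,dp.
$$
\end{lemma}

\begin{proof}
For $\tau>0$, set $\Delta_\tau=\Delta\cap\{\ell\leqslant\tau\}$.
For $t>0$, let $\Omega(\tau,t)$ be the set of all $\alpha\in\mathbb{R}^b$ such that the fiber of $\Delta_\tau$ over $\alpha$ has $k$-dimensional volume at least $t^k$.
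This set is compact, since the volume of the fiber is upper semicontinuous in $\alpha$. Define $g(\tau,t)\geqslant 0$ by $\vol(\Omega(\tau,t))=g(\tau,t)^b/b!$, and set
$$
I(\tau)=\int\limits_0^\infty t^{k-1}g(\tau,t)^{b+1}\,dt,\qquad J(\tau)=\int\limits_0^\infty t^{k-1}g(\tau,t)^{b}\,dt.
$$
The function $g$ is bounded and vanishes for large $t$. The functions $I$ and $J$ are nondecreasing, and they are constant and positive for large $\tau$.

Among all measurable subsets of $\mathbb{R}^b_{\geqslant 0}$ of volume $g^b/b!$, the simplex $\{a\leqslant g\}$ has the smallest integral of $a$. This integral equals $\frac{b}{b+1}\cdot\frac{g^{b+1}}{b!}$. So Fubini's theorem gives
\begin{equation}
\label{equation:layers}
\vol(\Delta_\tau)=\frac{k}{b!}J(\tau),\qquad
\int\limits_{\Delta_\tau}a\,dp=k\int\limits_0^\infty t^{k-1}\int\limits_{\Omega(\tau,t)}a\,d\alpha\,dt\geqslant\frac{k}{b!}\cdot\frac{b}{b+1}I(\tau).
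\end{equation}

Take $\theta\in(0,1)$. If $(\alpha,y)\in\Delta_\tau$ and $\alpha^\prime\in\Sigma$, then $(\theta\alpha+(1-\theta)\alpha^\prime,\theta y)\in\Delta_{\theta\tau}$ by convexity. Therefore
$$
\theta\,\Omega(\tau,t)+(1-\theta)\Sigma\subseteq\Omega(\theta\tau,\theta t).
$$
If $g(\tau,t)>0$, the Brunn--Minkowski inequality gives $g(\theta\tau,\theta t)\geqslant\theta g(\tau,t)+(1-\theta)d$, and hence
$$
g(\theta\tau,\theta t)^{b+1}\geqslant\theta^{b+1}g(\tau,t)^{b+1}+(b+1)\theta^b(1-\theta)\,d\,g(\tau,t)^b.
$$
The last inequality is also true if $g(\tau,t)=0$. Multiplying it by $\theta^kt^{k-1}$ and integrating in $t$, we get
\begin{equation}
\label{equation:dilation}
I(\theta\tau)\geqslant\theta^{n+1}I(\tau)+(b+1)\theta^n(1-\theta)\,d\,J(\tau).
\end{equation}

Take $\tau$ so large that $\Delta_{\tau/2}=\Delta$. Then $I(\theta\tau)=I(\tau)$ for $\theta\geqslant\frac{1}{2}$. Subtract $I(\tau)$ from both sides of \eqref{equation:dilation}, divide by $1-\theta$, and let $\theta\to 1$. We obtain
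$$
(n+1)I(\tau)\geqslant(b+1)\,d\,J(\tau).
$$
Together with \eqref{equation:layers}, this proves the first assertion.

Now, suppose that $\ell\ne 0$. For $\theta>0$, set
$$
F(\theta)=\int\limits_0^\infty I(\theta\tau)e^{-\tau}\,d\tau=\frac{1}{\theta}\int\limits_0^\infty I(\tau)e^{-\tau/\theta}\,d\tau,\qquad B=\int\limits_0^\infty J(\tau)e^{-\tau}\,d\tau.
$$
Then $F$ is smooth, and
$$
F^\prime(1)=\int\limits_0^\infty(\tau-1)I(\tau)e^{-\tau}\,d\tau=\int\limits_0^\infty(\tau-1)\big(I(\tau)-I(1)\big)e^{-\tau}\,d\tau.
$$
Since $\ell\ne 0$, the volume of $\Delta_\tau$ tends to zero as $\tau\to 0$, and so do $J(\tau)$ and $I(\tau)$. Thus $I$ is nondecreasing and not constant, which gives $F^\prime(1)>0$.
On the other hand, integrating \eqref{equation:dilation} against $e^{-\tau}$ yields
$$
F(\theta)\geqslant\theta^{n+1}F(1)+(b+1)\theta^n(1-\theta)\,d\,B
$$
for $\theta\in(0,1)$. Subtract $F(1)$, divide by $1-\theta$, and let $\theta\to 1$. We get
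$$
(n+1)F(1)\geqslant(b+1)\,d\,B+F^\prime(1)>(b+1)\,d\,B.
$$
Finally, we have $e^{-\ell}=\int_\ell^\infty e^{-\tau}d\tau$, so it follows from \eqref{equation:layers} that
$$
\int\limits_\Delta a\,e^{-\ell}\,dp\geqslant\frac{k}{b!}\cdot\frac{b}{b+1}F(1)>\frac{bd}{n+1}\cdot\frac{k}{b!}B=\frac{bd}{n+1}\int\limits_\Delta e^{-\ell}\,dp.
$$
This proves the second assertion.
\end{proof}

\end{document}
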